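\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\lca}{lca}

\title[Comparing display sets]{Comparing the display sets of tree-child and reticulation-visible networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The display set of a phylogenetic network is the set of phylogenetic trees that it embeds. D\"ocker, Linz, and Semple proved that containment and equality of display sets are $\Pi_2^P$-complete problems. They asked about the complexity of equality for classes, such as tree-child networks, in which a single tree can be located efficiently. We give a polynomial-time algorithm that decides whether the display set of an arbitrary binary network is contained in that of a binary tree-child network. Hence equality can be decided in polynomial time for two tree-child networks. A network is tree-child when its reticulations and its tree vertices are all visible, and we show that both conditions are needed. If only the reticulations must be visible, containment is co-NP-complete. If only the tree vertices must be visible, containment and equality are both co-NP-complete. The same is true for tree-child networks whose reticulations may have any number of parents. Equality for two binary reticulation-visible networks remains open.
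\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic network describes the history of a set of species in the presence of events such as hybridization. The history of a single gene is then modeled by a tree embedded in the network, and the set of all such trees is the {\it display set} of the network. Testing whether a given tree belongs to a display set is the {\sc Tree-Containment} problem. It is NP-complete~\cite{kanj08}, but solvable in polynomial time for tree-child networks~\cite{iersel10}, reticulation-visible networks~\cite{bordewich16,gunawan17}, and some larger classes~\cite{weller18}. Two networks with the same display set explain the same gene trees, so one would also like to compare whole display sets, although these can be exponentially large.

Gunawan, DasGupta, and Zhang~\cite{gunawan17} asked how to test two reticulation-visible networks for equal display sets. D\"ocker, Linz, and Semple~\cite{doecker19} called this problem {\sc Display-Set-Equivalence} and its one-sided version {\sc Display-Set-Containment}, and they proved that both are $\Pi_2^P$-complete for general networks. They observed that the former lies in co-NP for every class on which {\sc Tree-Containment} is tractable, naming tree-child and reticulation-visible networks, and left open whether it is co-NP-complete there. Only special cases have been solved. Two normal networks have the same display set precisely if they are isomorphic~\cite{willson11}. There is a quadratic-time algorithm for one normal and one tree-child network~\cite{doecker21}, and that paper singles out the case of two tree-child networks as an open problem. Linz and Semple~\cite{linz22} characterized the edges of a tree-child network whose deletion preserves the display set.

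In this paper, we settle the tree-child case in a stronger form. Our main result, Theorem~\ref{t:main}, is that one can decide in polynomial time whether every tree displayed by an {\it arbitrary} network $\cN$ is displayed by a tree-child network $\cN'$. This holds even though locating a single tree in $\cN$ is NP-complete. In contrast, the problem is $\Pi_2^P$-complete if the roles of the two networks are exchanged, and it is NP-complete to decide whether two tree-child networks display a common tree~\cite{doecker19}. The proof uses the lineage taxon strings of Zhang et al.~\cite{zhang23} to encode $\cN'$ by words. A tree that is not displayed by $\cN'$ contains either an obstruction with at most nine leaves or a long chain of interlocking leaves, similar to the caterpillar ladders of~\cite{linz22}. We show that if $\cN$ displays no small obstruction, then it has enough structure for the chains to be found by a path search.

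We then show that the tree-child hypothesis cannot be weakened in either of the two obvious ways. First, {\sc Display-Set-Containment} is co-NP-complete when $\cN'$ is reticulation-visible, even if $\cN$ is temporal and normal. Second, {\sc Display-Set-Equivalence} is co-NP-complete for networks whose tree vertices are all visible, a class on which {\sc Tree-Containment} is tractable. So the question in~\cite{doecker19} has different answers for different classes. The second result is a short deduction from a theorem of Uzna\'nski~\cite{uznanski15}. It also gives co-NP-completeness for reticulation-visible networks when reticulations may have more than two parents, as they may in~\cite{gunawan17}. We do not determine the complexity of {\sc Display-Set-Equivalence} for two {\it binary} reticulation-visible networks.

Section~\ref{sec:prelim} fixes the terminology and states the results that we use. The algorithm is developed in Section~\ref{sec:poly}, and the hardness results are proved in Section~\ref{sec:hard}. Section~\ref{sec:conclu} gives a summary and the remaining questions.

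\section{Preliminaries}\label{sec:prelim}

In what follows, $X$ is a finite set with at least two elements. All paths are directed, and a vertex counts as an ancestor and a descendant of itself. An {\it out-tree} is a rooted tree with all edges directed away from the root. Subsequences of words need not be contiguous.

\medskip
\noindent{\bf Networks and trees.} A {\it (phylogenetic) network on $X$} is an acyclic digraph without parallel edges that has four kinds of vertices: a single {\it root}, of in-degree zero and out-degree two; {\it tree vertices}, of in-degree one and out-degree two; {\it reticulations}, of in-degree two and out-degree one; and {\it leaves}, of in-degree one and out-degree zero. The set of leaves is $X$. Thus networks are binary, except where we say otherwise in Subsection~\ref{sec:words-hard}. A {\it tree edge} is an edge whose head is not a reticulation. A {\it phylogenetic $X$-tree} is a network on $X$ without reticulations.

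For such a tree $\cT$ and $Y\subseteq X$, the {\it restriction} $\cT|Y$ is the smallest subtree connecting $Y$, with vertices of in-degree and out-degree one suppressed. We say that $\cT$ {\it contains the triple $ab|c$} if some vertex is an ancestor of $a$ and $b$ but not of $c$. We write $(t,t')$ for the tree obtained by joining a new root to the roots of the trees $t$ and $t'$.

\medskip
\noindent{\bf Classes of networks.} A vertex is {\it visible} if, for some leaf, it lies on every path from the root to that leaf. A network is {\it reticulation-visible} if all its reticulations are visible. It is {\it tree-child} if every non-leaf vertex is the tail of a tree edge or, equivalently, if all its vertices are visible~\cite{cardona09}. A tree-child network is {\it normal} if no edge $(u,v)$ is accompanied by a second path from $u$ to $v$. A network is {\it temporal} if its vertices can be given times that increase strictly along tree edges and stay constant along all other edges.

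\medskip
\noindent{\bf Displaying.} A network $\cN$ on $X$ {\it displays} a phylogenetic $X$-tree $\cT$ if a subdivision of $\cT$ is a subgraph of $\cN$. The set of these trees is the {\it display set} $T(\cN)$. A {\it switching} $S$ of $\cN$ selects one incoming edge at each reticulation. The selected edges and the tree edges form a spanning out-tree $\cN_S$. We write $\lca_S$ for the lowest common ancestor in $\cN_S$, and $\cT_S$ for the restriction of $\cN_S$ to $X$. Any set of edges with pairwise distinct heads is contained in some $\cN_S$, and we then say that the set {\it extends} to $S$. In particular, $T(\cN)$ consists of the trees $\cT_S$.

\medskip
\noindent{\bf Problem statements.} We study two problems from~\cite{doecker19}.

\medskip
\noindent{\sc Display-Set-Containment}\\
{\bf Input.} Networks $\cN$ and $\cN'$ on $X$.\\
{\bf Question.} Does $T(\cN)\subseteq T(\cN')$ hold?

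\medskip
\noindent{\sc Display-Set-Equivalence}\\
{\bf Input.} Networks $\cN$ and $\cN'$ on $X$.\\
{\bf Question.} Does $T(\cN)=T(\cN')$ hold?

\medskip
\noindent{\bf Known results.} We rely on the following three theorems.

\begin{theorem}[Fortune, Hopcroft, and Wyllie~\cite{fortune80}]\label{t:fhw}
Fix a digraph $G_0$. Given an acyclic digraph $G$ and an injection from the vertices of $G_0$ to those of $G$, one can find in polynomial time a subdivision of $G_0$ in $G$ that places the vertices of $G_0$ as prescribed, or determine that none exists.
\end{theorem}

\begin{theorem}[Weller~\cite{weller18}]\label{t:weller}
{\sc Tree-Containment} can be solved in polynomial time for networks in which every tree vertex whose parent is a reticulation is visible.
\end{theorem}

\begin{theorem}[Uzna\'nski~\cite{uznanski15}]\label{t:uznanski}
It is {\rm co-NP}-complete to decide whether a given word over $\{1,2,\ldots,n\}$ has every permutation of $\{1,2,\ldots,n\}$ as a subsequence.
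\end{theorem}

The first of these lets us sample a display set so that all behavior on few leaves is represented.

\begin{lemma}\label{l:family}
Given a network $\cN$ on $X$, one can compute in polynomial time a set $\cS$ of switchings with the following property. For every switching $S_0$ and every $Y\subseteq X$ with $2\le|Y|\le 9$, there is an $S\in\cS$ such that $\lca_S(y,y')=\lca_{S_0}(y,y')$ for all $y,y'\in Y$, and $\cT_S|Y=\cT_{S_0}|Y$.
\end{lemma}

\begin{proof}
Consider each such $Y$, each phylogenetic $Y$-tree, and each injection of the vertices of this tree into $\cN$ that fixes $Y$. There are polynomially many choices. For each, apply Theorem~\ref{t:fhw} and, if a subdivision is found, extend it to a switching and put this switching in $\cS$. The smallest subtree of $\cN_{S_0}$ connecting $Y$ shows that a subdivision is found for the tree $\cT_{S_0}|Y$, with its internal vertices placed at the lowest common ancestors in $\cN_{S_0}$. The resulting switching is as required.
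\end{proof}

\section{Tractability for tree-child networks}\label{sec:poly}

In this section, $\cN$ is an arbitrary network on $X$ and $\cN'$ is a tree-child network on $X$. We first describe $T(\cN')$ in terms of words. We then determine what a tree in $T(\cN)-T(\cN')$ looks like when no small set of leaves exposes it, and finally show how to search $\cN$ for such a tree.

\subsection{Encoding by words}

At each non-leaf vertex of $\cN'$, mark one outgoing tree edge. The marked edges partition the vertex set into paths $P_x$, with $x\in X$, where $P_x$ ends at $x$. Every unmarked edge ends at the first vertex of one of these paths. Fix a linear order on $X$ in which $x\le y$ whenever the first vertex of $P_x$ is an ancestor of the first vertex of $P_y$. Then an unmarked edge from $P_x$ to $P_y$ has $x<y$.

Define a word $w_x$ by traversing $P_x$ upwards from $x$ and writing down $y$ at each vertex that has an unmarked edge to $P_y$. Each leaf other than $\min X$ occurs once or twice in these words altogether. Let $H(y)$ be the set of those $x$ for which $y$ occurs in $w_x$. Thus $|H(y)|\le2$.

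Now let $\cT$ be any phylogenetic $X$-tree. The vertices whose least descendant leaf is $x$ form a path ending at $x$. Define $u_x(\cT)$ by traversing this path upwards and writing down the least leaf of each subtree that hangs off it. We write $y\in u_x(\cT)$ if $y$ occurs in this word, in which case $x<y$. Each leaf other than $\min X$ occurs exactly once in the words $u_x(\cT)$, and these words determine $\cT$. If $a,b\in u_x(\cT)$, then $a$ precedes $b$ precisely if $\cT$ contains $xa|b$.

Up to reversal, the words $u_x(\cT)$ are the lineage taxon strings of~\cite{zhang23}, and the next lemma is essentially taken from that paper.

\begin{lemma}\label{l:words}
A phylogenetic $X$-tree $\cT$ is displayed by $\cN'$ if and only if $u_x(\cT)$ is a subsequence of $w_x$ for every $x\in X$.
\end{lemma}

\begin{proof}
A switching $S$ of $\cN'$ amounts to selecting one occurrence of each leaf other than $\min X$. The tree $\cN'_S$ contains all the paths $P_x$, and the least leaf below a vertex of $P_x$ is $x$. So $u_x(\cT_S)$ consists of the selected letters of $w_x$. This gives necessity. Conversely, matching each $u_x(\cT)$ into $w_x$ selects one occurrence of each leaf other than $\min X$. The corresponding tree has the same words as $\cT$, and so equals $\cT$.
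\end{proof}

\begin{lemma}\label{l:triple}
Let $\cT$ and $\cT'$ be phylogenetic $X$-trees, and let $y\in u_q(\cT')$.
\begin{enumerate}[{\rm (i)}]
\item If $p<q$, then $\cT'$ contains $qy|p$.
\item If $y\in u_p(\cT)$ and $\cT|\{p,q,y\}=\cT'|\{p,q,y\}$, then $p=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The least leaf below the lowest common ancestor of $q$ and $y$ in $\cT'$ is $q$, which proves (i). For (ii), suppose by symmetry that $p<q$. By (i), both trees contain $qy|p$. Then $q$ and $y$ lie in the same subtree hanging off the path of $p$ in $\cT$. As $q<y$, this contradicts $y\in u_p(\cT)$.
\end{proof}

\subsection{Reduction to chains}

From now on, all switchings are switchings of $\cN$. The following condition is necessary for $T(\cN)\subseteq T(\cN')$.
\begin{enumerate}
\item[(L)] For every $\cT\in T(\cN)$ and every $Y\subseteq X$ with $2\le|Y|\le9$, there is a $\cT'\in T(\cN')$ with $\cT'|Y=\cT|Y$.
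\end{enumerate}
{\it We assume {\rm (L)} in Lemmas~\ref{l:local}--\ref{l:glue}.}

\begin{lemma}\label{l:local}
Let $\cT\in T(\cN)$ and $x\in X$.
\begin{enumerate}[{\rm (i)}]
\item If $y\in u_x(\cT)$, then $x\in H(y)$.
\item Let $a_1\cdots a_k$ be a subsequence of $u_x(\cT)$, and let $Y$ contain $x$, all $a_i$, and all $H(a_i)$. If $\cT'\in T(\cN)\cup T(\cN')$ and $\cT'|Y=\cT|Y$, then $a_1\cdots a_k$ is a subsequence of $u_x(\cT')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use (L) to choose $\cT'\in T(\cN')$ that agrees with $\cT$ on $\{x,y\}\cup H(y)$. By Lemma~\ref{l:words}, $y\in u_q(\cT')$ for some $q\in H(y)$, and $q=x$ by Lemma~\ref{l:triple}(ii).

For (ii), part (i) or Lemma~\ref{l:words} shows that $a_i\in u_q(\cT')$ for some $q\in H(a_i)$, and again $q=x$. The order of the letters is given by the triples $xa_i|a_{i+1}$, which both trees contain.
\end{proof}

Fix $x\in X$. For a letter $a$ of $w_x$, let $f(a)$ and $l(a)$ be the positions of its first and last occurrences in $w_x$. Call $a$ {\it double} if it occurs twice in $w_x$, in which case $H(a)=\{x\}$. The following hold for all $\cT\in T(\cN)$ and all distinct double letters $a$ and $b$.
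\begin{enumerate}
\item[(D1)] We have $a,b\in u_x(\cT)$. In particular, $\cT$ does not contain $ab|x$.
\item[(D2)] If $l(a)<f(b)$, then $\cT$ does not contain $xb|a$.
\end{enumerate}
Indeed, (D1) follows from Lemma~\ref{l:local}(i). If $\cT$ contains $xb|a$, then $ba$ is a subsequence of $u_x(\cT)$, and hence of $w_x$ by (L) and Lemmas~\ref{l:local}(ii) and~\ref{l:words}. This gives (D2).

For double letters $a$ and $b$, write $a\to b$ if $f(b)<l(a)<l(b)$. A {\it chain for $x$} is a word $a_1\cdots a_k$ of $k\ge7$ distinct letters of $w_x$ such that $a_2,\ldots,a_{k-1}$ are double and
\begin{enumerate}
\item[(C1)] $f(a_2)<f(a_1)$ and $l(a_k)<l(a_{k-1})$,
\item[(C2)] $a_2\to a_3\to\cdots\to a_{k-1}$, and
\item[(C3)] $l(a_2)<f(a_i)$ and $l(a_i)<f(a_{k-1})$ for $4\le i\le k-3$.
\end{enumerate}
We call $a_4,\ldots,a_{k-3}$ its {\it middle letters}.

\begin{lemma}\label{l:chain}
A tree $\cT\in T(\cN)$ is not displayed by $\cN'$ if and only if, for some $x\in X$, a chain for $x$ is a subsequence of $u_x(\cT)$.
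\end{lemma}

\begin{proof}
Try to match a chain into $w_x$. By (C1), $a_2$ must be matched at $l(a_2)$. By (C2) and induction, $a_i$ must be matched at $l(a_i)$ for $2\le i\le k-1$. By (C1), no occurrence of $a_k$ remains. So a chain is not a subsequence of $w_x$, and sufficiency follows from Lemma~\ref{l:words}.

Conversely, suppose that $\cT\notin T(\cN')$. Choose $x$ such that $u_x(\cT)$ is not a subsequence of $w_x$, and let $a_1\cdots a_k$ be a shortest subsequence of $u_x(\cT)$ that is not a subsequence of $w_x$. Its letters are distinct, and they occur in $w_x$ by Lemma~\ref{l:local}(i). Match it greedily, always taking the earliest available position. This places $a_1,\ldots,a_{k-1}$ at positions $f(a_1)=p_1<\cdots<p_{k-1}$, and $l(a_k)<p_{k-1}$.

If $p_i=f(a_i)$ for some $i$ with $2\le i\le k-1$, then greedy matching fails already for $a_i\cdots a_k$, contrary to minimality. Hence $a_i$ is double and
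\[
f(a_i)<p_{i-1}<p_i=l(a_i)\qquad(2\le i\le k-1).
\]
It follows that $Y=\{x,a_1,\ldots,a_k\}\cup H(a_1)\cup H(a_k)$ contains every $H(a_i)$ and has at most $k+3$ elements. If $k\le6$, then (L) and Lemmas~\ref{l:local}(ii) and~\ref{l:words} make $a_1\cdots a_k$ a subsequence of $w_x$. So $k\ge7$, and the displayed inequalities give (C1) and (C2).

Lastly, suppose that $f(a_{i+2})<l(a_i)$ for some $i$ with $2\le i\le k-3$. After deleting $a_{i+1}$, greedy matching still places $a_{i+2}$ at $l(a_{i+2})$, and so it still fails. This contradicts minimality. Thus $l(a_i)<f(a_{i+2})$ for all these $i$. Since $l(a_2)<\cdots<l(a_{k-1})$, we obtain (C3).
\end{proof}

\subsection{Realizing a chain in $\cN$}

Keep $x$ fixed, and let $D$ be the set of ancestors of $x$ in $\cN$. Let $d_0,d_1,\ldots,d_m$ be the vertices that lie on every path from the root to $x$, listed upwards, so that $d_0=x$ and $d_m$ is the root. For $1\le j\le m$, let $D_j$ consist of the vertices other than $d_{j-1}$ that lie on a path from $d_j$ to $d_{j-1}$. The sets $D_j$ partition $D-\{x\}$, and so do not overlap. The sets
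\[
D_j^-=(D_j-\{d_j\})\cup\{d_{j-1}\}
\]
are also pairwise disjoint, and every edge with head in $D_j^-$ has its tail in $D_j$.

An {\it exit of $D_j$} is an edge with tail in $D_j$ and head outside $D$. It {\it leads to} each leaf that is a descendant of its head. Let $A_j$ be the set of double letters to which some exit of $D_j$ leads.

Let $S$ be a switching, and let $y\ne x$ be a leaf. No edge enters $D$ from outside, so the path from the root to $y$ in $\cN_S$ contains exactly one exit. If this is an exit of $D_j$, put $\beta_S(y)=j$. The path then contains $d_j$ but not $d_{j-1}$, and so $\lca_S(x,y)\in D_j$. In particular, $\beta_S(y)<\beta_S(z)$ implies that $\cT_S$ contains $xy|z$.

\begin{lemma}\label{l:segments}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item No vertex outside $D$ is an ancestor of two distinct double letters.
\item Let $e_1,\ldots,e_s$, with $s\ge1$, be exits of $D_j$ that lead to distinct double letters. Then $s\le2$, and there is an out-tree $F$ rooted at $d_j$ that contains $d_{j-1}$ and consists of $e_1,\ldots,e_s$ and edges with heads in $D_j^-$. If $s=2$, then $F$ can be chosen so that its path to $e_1$ leaves its path to $d_{j-1}$ strictly later than its path to $e_2$ does.
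\item If $a\in A_j$ and $b\in A_{j'}$ are distinct and $j\le j'$, then some tree in $T(\cN)$ contains $xa|b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v\notin D$ is an ancestor of distinct double letters $a$ and $b$. Take an out-tree rooted at $v$ that contains $a$ and $b$, and extend it to a switching $S$. Then $\cT_S$ contains $ab|x$, contrary to (D1). This proves (i).

For (ii), note that the exits have distinct heads by (i). To {\it attach} $e_i$ to a subgraph containing $d_j$, take a path that starts at $d_j$ and ends with $e_i$, and add the part that follows its last vertex in the subgraph. If $s=1$, attach $e_1$ to any path from $d_j$ to $d_{j-1}$.

Let $s\ge2$. As $d_j$ is the tail of at most one exit, $D_j\ne\{d_j\}$. There are two internally disjoint paths $P$ and $P'$ from $d_j$ to $d_{j-1}$. This is immediate if $(d_j,d_{j-1})$ is an edge. Otherwise it follows from Menger's theorem, because no single vertex separates $d_j$ from $d_{j-1}$. Attach $e_1,\ldots,e_s$ to $P\cup P'$ one after another. Both edges leaving $d_j$ belong to $P\cup P'$, so each $e_i$ now hangs from an internal vertex of $P$ or of $P'$. Deleting the last edge of $P'$ leaves an out-tree $F$.

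Suppose that two of the exits hang from $P'$. Add to $F$ paths from their heads to their double letters $a$ and $b$. These paths are disjoint by (i), so the result extends to a switching $S$. In $\cN_S$, the second vertex of $P'$ is an ancestor of $a$ and $b$ but not of $x$, contrary to (D1). By symmetry, at most one exit hangs from $P$ as well. So $s=2$, and we may name the paths so that $e_1$ hangs from $P$ and $e_2$ hangs from $P'$. Then $F$ is as required.

For (iii), choose exits of $D_j$ and $D_{j'}$ together with paths from their heads to $a$ and $b$, respectively. The paths are disjoint by (i). If $j=j'$, add the out-tree given by (ii). In either case these edges extend to a switching $S$, and $\cT_S$ contains $xa|b$.
\end{proof}

The next lemma is the key step. Once the two ends of a chain are realized, its middle letters can be inserted without conflicts, provided that the sets $A_j$ offer them in the right order.

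\begin{lemma}\label{l:glue}
Let $a_1\cdots a_k$ be a chain for $x$, and let $S$ be a switching such that $a_1a_2a_3a_{k-2}a_{k-1}a_k$ is a subsequence of $u_x(\cT_S)$. Suppose that there are indices
\[
\beta_S(a_3)=j_3\le j_4\le\cdots\le j_{k-2}=\beta_S(a_{k-2})
\]
with $a_i\in A_{j_i}$ for $4\le i\le k-3$. Then there is a switching $S'$ such that $a_1\cdots a_k$ is a subsequence of $u_x(\cT_{S'})$.
\end{lemma}

\begin{proof}
We begin by separating the middle letters from the ends.

\begin{sublemma}\label{s:between}
If a middle letter $z$ lies in $A_j$, then $\beta_S(a_2)<j<\beta_S(a_{k-1})$.
\end{sublemma}

\begin{proof}
We have $a_2\in A_{\beta_S(a_2)}$. If $j\le\beta_S(a_2)$, then some tree in $T(\cN)$ contains $xz|a_2$ by Lemma~\ref{l:segments}(iii). This contradicts (C3) and (D2). Similarly, $\beta_S(a_{k-1})\le j$ gives the forbidden triple $xa_{k-1}|z$.
\end{proof}

Let $J=\{j_4,\ldots,j_{k-3}\}$. For $3\le i\le k-2$, choose an exit $e_i$ of $D_{j_i}$ and a path $Q_i$ from its head to $a_i$. For $i\in\{3,k-2\}$, take the exit and the path that are used in $\cN_S$. The paths $Q_i$ are pairwise disjoint by Lemma~\ref{l:segments}(i). For each $j\in J$, let $F_j$ be the out-tree given by Lemma~\ref{l:segments}(ii) for the exits $e_i$ with $j_i=j$, listed by increasing $i$. The edges $e_i$ and the edges of all $Q_i$ and all $F_j$ have pairwise distinct heads. Let $S'$ be the switching that uses these edges and agrees with $S$ at every other reticulation.

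By construction, $\beta_{S'}(a_i)=j_i$ for $3\le i\le k-2$. Moreover, a vertex can have different parents in $\cN_S$ and $\cN_{S'}$ only if it lies in $D_j^-$ for some $j\in J$, or on the path $Q_i$ of a middle letter $a_i$. Call a leaf $y\ne x$ {\it unaffected} if $\beta_S(y)=\beta_{S'}(y)=j$ for some $j\notin J$ and the path from $d_j$ to $y$ is the same in $\cN_S$ and $\cN_{S'}$. For $j\notin J$, the path from $d_j$ to $d_{j-1}$ is also the same in both. Hence $\cT_S$ and $\cT_{S'}$ agree on $\{x,y,y'\}$ whenever $y$ and $y'$ are unaffected.

\begin{sublemma}\label{s:unaffected}
The leaves $a_1$, $a_2$, $a_{k-1}$, and $a_k$ are unaffected. So is every leaf $y\ne x$ with $\beta_{S'}(y)\notin J$.
\end{sublemma}

\begin{proof}
Let $y$ be one of the four leaves, and let $j=\beta_S(y)$. Then $j\le\beta_S(a_2)$ or $j\ge\beta_S(a_{k-1})$, so $A_j$ contains no middle letter by~(\ref{s:between}). Hence $j\notin J$. Also, the path from $d_j$ to $y$ in $\cN_S$ avoids the path $Q_i$ of every middle letter, since otherwise its exit would lead to that letter. Therefore this path belongs to $\cN_{S'}$.

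Now suppose that $j=\beta_{S'}(y)\notin J$. If the path from $d_j$ to $y$ in $\cN_{S'}$ met the path $Q_i$ of a middle letter, then it would contain $e_i$, giving $j=j_i\in J$. So it meets none of them, and it belongs to $\cN_S$.
\end{proof}

We next check that $\cT_{S'}$ contains $xa_i|a_{i+1}$ for all $i<k$. The sequence $\beta_{S'}(a_1),\ldots,\beta_{S'}(a_k)$ is non-decreasing, so we need only consider the case $\beta_{S'}(a_i)=\beta_{S'}(a_{i+1})=j$. If $j\in J$, then $3\le i<i+1\le k-2$ by~(\ref{s:unaffected}), and the triple is provided by $F_j$. If $j\notin J$, then neither leaf is a middle letter and both are unaffected, so the triple is inherited from $\cT_S$.

It remains to show that each $a_i$ occurs in $u_x(\cT_{S'})$. For double letters, this is (D1). Let $a\in\{a_1,a_k\}$, and suppose that $a\in u_y(\cT_{S'})$ with $y\ne x$. If $y$ were unaffected, then $\cT_S$ and $\cT_{S'}$ would agree on $\{x,y,a\}$, contrary to Lemma~\ref{l:triple}(ii). Hence $\beta_{S'}(y)\in J$. By~(\ref{s:between}), $y$ is then a descendant of the lowest common ancestor of $x$ and $a_{k-1}$ in $\cT_{S'}$. The least leaf below this vertex is $x$, because $a_{k-1}\in u_x(\cT_{S'})$. So $x<y$, and $\cT_{S'}$ contains $ya|x$ by Lemma~\ref{l:triple}(i). This forces $\beta_{S'}(a)=\beta_{S'}(y)\in J$, contradicting~(\ref{s:unaffected}).
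\end{proof}

\subsection{The algorithm}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $\cN$ be an arbitrary network on $X$, and let $\cN'$ be a tree-child network on $X$. Then whether $T(\cN)\subseteq T(\cN')$ can be decided in polynomial time.
\end{theorem}

\begin{proof}
Compute the words $w_x$ of $\cN'$ and the set $\cS$ given by Lemma~\ref{l:family} for $\cN$. Then proceed as follows.
\begin{enumerate}[(1)]
\item Use Lemma~\ref{l:words} to test whether $\cT_S\in T(\cN')$ for each $S\in\cS$. If any test fails, answer no.
\item Consider each $x\in X$, each $S\in\cS$, and each subsequence $b_1\cdots b_6$ of $u_x(\cT_S)$ in which $b_2,\ldots,b_5$ are double and
\[
f(b_2)<f(b_1),\quad b_2\to b_3,\quad b_4\to b_5,\quad l(b_6)<l(b_5).
\]
Let $Z$ be the set of double letters $z\notin\{b_1,\ldots,b_6\}$ with $l(b_2)<f(z)$ and $l(z)<f(b_5)$. Form the acyclic digraph whose vertices are
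\[
\sigma=(b_3,\beta_S(b_3)),\qquad \tau=(b_4,\beta_S(b_4)),
\]
and all pairs $(z,j)$ with $z\in Z\cap A_j$. It has an edge from $(a,j)$ to $(a',j')$ whenever $a\to a'$ and $j\le j'$. If there is a path from $\sigma$ to $\tau$ with at least one internal vertex, answer no.
\item If no answer has been given, answer yes.
\end{enumerate}
This takes polynomial time, and an answer in Step (1) is correct. If Step (2) is reached, then (L) holds by the choice of $\cS$, and so Lemmas~\ref{l:local}--\ref{l:glue} apply.

Suppose that Step (2) finds a path $(a_3,j_3),\ldots,(a_{k-2},j_{k-2})$. Set $a_1=b_1$, $a_2=b_2$, $a_{k-1}=b_5$, and $a_k=b_6$. Since $l$ increases strictly along the path and $Z$ contains no $b_i$, the letters $a_1,\ldots,a_k$ are distinct. They form a chain for $x$ that satisfies the hypotheses of Lemma~\ref{l:glue}. By that lemma and Lemma~\ref{l:chain}, $T(\cN)\nsubseteq T(\cN')$.

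Conversely, suppose that Step (2) is reached and $\cT_{S_0}\notin T(\cN')$ for some switching $S_0$. By Lemma~\ref{l:chain}, for some $x$, the word $u_x(\cT_{S_0})$ has a chain $a_1\cdots a_k$ as a subsequence. The set
\[
Y=\{x,a_1,a_2,a_3,a_{k-2},a_{k-1},a_k\}\cup H(a_1)\cup H(a_k)
\]
has at most nine elements. Let $S\in\cS$ correspond to $S_0$ and $Y$ as in Lemma~\ref{l:family}. Then $\beta_S$ and $\beta_{S_0}$ agree on $Y-\{x\}$, and $a_1a_2a_3a_{k-2}a_{k-1}a_k$ is a subsequence of $u_x(\cT_S)$ by Lemma~\ref{l:local}(ii). Step (2) considers this subsequence. In its digraph, the pairs $(a_i,\beta_{S_0}(a_i))$ with $3\le i\le k-2$ form a path from $\sigma$ to $\tau$, which has an internal vertex as $k\ge7$. So the algorithm answers no.
\end{proof}

Applying Theorem~\ref{t:main} in both directions solves the problem posed in~\cite{doecker19,doecker21} for tree-child networks.

\begin{corollary}\label{c:equivalence}
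{\sc Display-Set-Equivalence} can be solved in polynomial time for two tree-child networks.
\end{corollary}

\section{Hardness beyond tree-child networks}\label{sec:hard}

We now drop, in turn, the visibility of the tree vertices and the visibility of the reticulations. Theorem~\ref{t:weller} applies to both resulting classes, since the child of a visible reticulation is visible. Hence, if $\cN'$ belongs to either class, a switching $S$ of $\cN$ with $\cT_S\notin T(\cN')$ can be checked in polynomial time. Both of our problems therefore lie in co-NP for these classes.

\subsection{Containment is co-NP-complete for reticulation-visible networks}

As in the reduction for common trees in~\cite{doecker19}, each occurrence of a literal will be a leaf with two possible positions. The new ingredient is a reticulation-visible network that evaluates a monotone formula in these positions.

\begin{theorem}\label{t:visible}
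{\sc Display-Set-Containment} is {\rm co-NP}-complete when $\cN'$ is reticulation-visible, even if $\cN$ is temporal and normal.
\end{theorem}

\begin{proof}
Let $I$ be an instance of {\sc 3-SAT} with clauses $\lambda_{3j-2}\vee\lambda_{3j-1}\vee\lambda_{3j}$ for $1\le j\le m$. After adding tautological clauses, we may assume that each variable occurs both negated and unnegated. Introduce {\it atoms} $p_i$ and $n_i$ for $1\le i\le 3m$, and set
\[
\Phi=\bigwedge_{j=1}^m(p_{3j-2}\vee p_{3j-1}\vee p_{3j})\ \wedge\ \bigwedge_{v}\Bigl(\bigwedge_{i:\lambda_i=v}n_i\ \vee\bigwedge_{i:\lambda_i=\bar v}n_i\Bigr),
\]
where $v$ ranges over the variables. Each atom occurs once in $\Phi$. A {\it selection} makes exactly one of $p_i$ and $n_i$ true for each $i$. It makes $\Phi$ true precisely if the literals $\lambda_i$ with $p_i$ true meet every clause and include no complementary pair. So $I$ is satisfiable if and only if some selection makes $\Phi$ true.

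Bracket $\Phi$ so that every connective has two arguments, and call its subformulas {\it nodes}. Let $X$ consist of a leaf $b_i$ for each $i$, a leaf $a_g$ for each atom $g$, and a leaf $z_g$ for each node $g$. Given a selection, define trees $t_g$ and $t_g^+=(t_g,z_g)$ recursively by
\[
t_g=\begin{cases}
(a_g,b_i)&\text{if $g\in\{p_i,n_i\}$ and $g$ is true},\\
a_g&\text{if $g$ is a false atom},\\
(t_h^+,t_k^+)&\text{if $g=h\wedge k$ or $g=h\vee k$}.
\end{cases}
\]
To {\it merge} two leaves with the same label, identify them to form a reticulation, and give this reticulation a leaf child with that label.

To construct $\cN$, form $t_\Phi^+$ as though all atoms were true, and merge the two copies of each $b_i$. Then $T(\cN)$ consists of the trees $t_\Phi^+$, one for each selection. Each reticulation of $\cN$ has a leaf as its child. The parents of reticulations are exactly the parents of the leaves $a_g$, and none of them is an ancestor of another. Hence $\cN$ is normal. It is also temporal, because all reticulations and their parents can be given the same time.

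To construct $\cN'$, take for each node $g$ the tree
\[
K_g=\begin{cases}
((a_g,z_g),b_i)&\text{if }g\in\{p_i,n_i\},\\[2pt]
\bigl((((h^1,z_h),k^1),z_g),\ ((k^2,z_k),h^2)\bigr)&\text{if }g=h\wedge k,\\[2pt]
\bigl((((h^1,k^1),z_g),(h^2,z_h)),\ (k^2,z_k)\bigr)&\text{if }g=h\vee k,
\end{cases}
\]
where $h^1$, $h^2$, $k^1$, and $k^2$ are auxiliary leaves. For each node $h\ne\Phi$, identify $h^1$ and $h^2$ to form a reticulation whose child is the root of $K_h$, and merge the two copies of $z_h$. Also merge the two copies of each $b_i$. The result is a network $\cN'$ on $X$. The reticulation formed from $h^1$ and $h^2$ lies on every path from the root to $a_g$ for each atom $g$ of $h$, and every other reticulation has a leaf child. So $\cN'$ is reticulation-visible. Both networks can be built in polynomial time.

Let $\cN'_g$ be the subgraph induced by the descendants of the root of $K_g$. Say that a tree {\it fits} $g$ if $\cN'_g$ contains a subdivision of it.

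\begin{sublemma}\label{s:fits}
For every selection and every node $g$, the tree $t_g$ fits $g$, and $t_g^+$ fits $g$ if and only if $g$ is false.
\end{sublemma}

\begin{proof}
We use induction on $g$. For an atom, the claim is immediate from the shape of $K_g$. So let $g$ have arguments $h$ and $k$. The graphs $\cN'_h$ and $\cN'_k$ share only leaves $b_i$ and their parents. Consequently, trees on disjoint leaf sets that fit $h$ and $k$ can be embedded disjointly.

The tree $K_g$ has a cherry consisting of $z_h$ and a copy of $h$, and another consisting of $z_k$ and a copy of $k$. Embedding $t_h$ and $t_k$ below these two copies shows that $t_g$ fits $g$. If $g$ is false, then $t_g^+$ is embedded as follows, in each case using the copy of $z_g$ in $K_g$.
\begin{enumerate}[(i)]
\item If $g=h\wedge k$ and $k$ is false, put $t_h$ below $h^1$ and $t_k^+$ below $k^1$, and use the copy of $z_h$ in $K_g$.
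\item If $g=h\wedge k$ and $h$ is false, put $t_k$ below $k^2$ and $t_h^+$ below $h^2$, and use the copy of $z_k$ in $K_g$.
\item If $g=h\vee k$, put $t_h^+$ below $h^1$ and $t_k^+$ below $k^1$.
\end{enumerate}

Now suppose that $g$ is true and that $\cN'_g$ contains a subdivision $E$ of $t_g^+$. Let $a$ and $a'$ be the leaves $a_{g'}$ and $a_{g''}$ for some atoms $g'$ of $h$ and $g''$ of $k$. Then $t_g^+$ contains the triples
\[
aa'|z_g,\qquad az_h|a',\qquad a'z_k|a.
\]
The root of $E$ is an ancestor of $a$ and $a'$, and so lies in $K_g$. Thus $E$ reaches $a$ through one of $h^1$ and $h^2$, reaches $a'$ through one of $k^1$ and $k^2$, and reaches $z_g$ through its copy in $K_g$.

If $h$ is true, then $E$ also reaches $z_h$ through its copy in $K_g$. For otherwise, the paths to $a$ and $z_h$ would both pass through the root of $K_h$. Since the lowest common ancestor of these two leaves is the root of $t_h^+$, the tree $t_h^+$ would fit $h$, contrary to the induction hypothesis. The same applies to $k$. The triples formed by all leaves reached in these ways can be read off from $K_g$.

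If $g=h\wedge k$, then $h$ and $k$ are both true. The triple $az_h|a'$ forces $E$ to use $h^1$, and $a'z_k|a$ forces it to use $k^2$. But then $E$ contains $az_g|a'$, a contradiction. If $g=h\vee k$, then $aa'|z_g$ forces $E$ to use $h^1$ and $k^1$. Then $E$ contains $aa'|z_h$ if $h$ is true, and $aa'|z_k$ if $k$ is true. Either is a contradiction.
\end{proof}

By~(\ref{s:fits}) with $g=\Phi$, the network $\cN'$ displays $t_\Phi^+$ precisely if the selection makes $\Phi$ false. Hence $T(\cN)\subseteq T(\cN')$ if and only if $I$ is unsatisfiable.
\end{proof}

\subsection{Equivalence is co-NP-complete when tree vertices are visible}\label{sec:words-hard}

In this subsection, we also consider networks whose reticulations may have any in-degree greater than one. The other definitions are unchanged. To {\it refine} such a network, replace each reticulation of in-degree $d$ by a path of $d-1$ reticulations of in-degree two, with two of the original parents joined to the first of them and one to each of the others. This changes neither the display set nor the visibility of any tree vertex. The correspondence between words and networks used below also appears in~\cite{bulteau23,zhang23}.

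\begin{theorem}\label{t:words}
{\sc Display-Set-Equivalence} and {\sc Display-Set-Containment} are {\rm co-NP}-complete for each of the following classes:
\begin{enumerate}[{\rm (i)}]
\item binary networks in which every tree vertex is visible;
\item tree-child networks with reticulations of unrestricted in-degree;
\item reticulation-visible networks with reticulations of unrestricted in-degree.
\end{enumerate}
\end{theorem}

\begin{proof}
After refinement, Theorem~\ref{t:weller} applies to every network in these classes, so the problems lie in co-NP.

Let $w$ be an instance of the problem in Theorem~\ref{t:uznanski}. We may assume that $n\ge2$ and that every letter occurs in $w$. Construct a network $\cN(w)$ on $\{0,1,\ldots,n\}$ from a path $v_{|w|},\ldots,v_2,v_1,0$. If a letter $a$ occurs only at position $i$, add the edge $(v_i,a)$. Otherwise, add a reticulation with child $a$ whose parents are the vertices $v_i$ for which $w$ has $a$ at position $i$. Then $\cN(w)$ belongs to classes (ii) and (iii). Its refinement belongs to class (i), as all tree vertices lie on the unique path from the root to $0$.

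A switching of $\cN(w)$ selects one occurrence of each letter. So $T(\cN(w))$ consists of the trees $(\cdots((0,\pi_1),\pi_2),\ldots,\pi_n)$ for which the permutation $\pi_1\cdots\pi_n$ is a subsequence of $w$, and distinct permutations give distinct trees. Let $w^*$ be the concatenation of $n$ copies of $12\cdots n$, which has every permutation as a subsequence. Then each of $T(\cN(w^*))\subseteq T(\cN(w))$ and $T(\cN(w^*))=T(\cN(w))$ holds if and only if $w$ is a yes-instance.
\end{proof}

\section{Conclusion}\label{sec:conclu}

The table below summarizes what is now known for binary networks. For containment, the condition is imposed on $\cN'$ only. For equivalence, it is imposed on both networks.

\begin{center}
\begin{tabular}{lll}
\hline
Required to be visible & Containment & Equivalence\\
\hline
all vertices & P (Thm.~\ref{t:main}) & P (Cor.~\ref{c:equivalence})\\
tree vertices & co-NP-compl.\ (Thm.~\ref{t:words}) & co-NP-compl.\ (Thm.~\ref{t:words})\\
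reticulations & co-NP-compl.\ (Thm.~\ref{t:visible}) & in co-NP~\cite{doecker19}\\
no requirement & $\Pi_2^P$-compl.~\cite{doecker19} & $\Pi_2^P$-compl.~\cite{doecker19}\\
\hline
\end{tabular}
\end{center}

One entry is not settled, namely {\sc Display-Set-Equivalence} for two binary reticulation-visible networks. Theorem~\ref{t:visible} does not give hardness for it, because the network $\cN'$ in that reduction displays trees that $\cN$ does not, whether or not $I$ is satisfiable. The theorem does show that, unless $\mathrm{P}=\mathrm{NP}$, a polynomial-time algorithm for this case cannot work by deciding the two containments separately, as we did for tree-child networks.

Two further questions arise from Theorem~\ref{t:main}. Is {\sc Display-Set-Equivalence} tractable when just one of the two networks is tree-child? And how fast can it be solved when both are? The polynomial in our proof has large degree, owing to Lemma~\ref{l:family}, whereas quadratic time suffices when one of two tree-child networks is normal~\cite{doecker21}.

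\end{document}
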